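# Unambiguous Automata and First-Order Logic: Two Stacks and FIFO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-stack visibly pushdown automata and communicating finite-state machines are models of recursive and message-passing programs that cannot be determinized. We show that, in both models, every first-order property is recognized by an automaton with at most one accepting run per input. For two stacks, this proves a conjecture of Bollig from 2008. For communicating machines, the result includes the happened-before relation.

## 1 Introduction

Büchi's theorem [7] and its descendants turn logical specifications into automata. For some purposes, the number of runs of the resulting automaton matters as much as its language. If an automaton is *unambiguous*, that is, has at most one accepting run per input, then it can serve as a test inside a counting or weighted automaton without distorting the result. Unambiguity is thus the natural substitute for determinism in models that cannot be determinized.

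For *finite automata*, the question does not arise, since every formula of monadic second-order (MSO) logic has a deterministic automaton. The same holds for *nested-word automata* with one stack [1] and for *asynchronous automata* over traces [16, 17].

*Tiling systems* over pictures behave differently. Their unambiguous version is strictly weaker than the general one [2]. Nevertheless, Fichtner showed that every first-order (FO) picture language is unambiguous [10]. Pictures have the advantage that the shape of a neighborhood is known in advance.

This advantage is lost for *two-stack visibly pushdown automata* (2VPAs) [9, 15], whose inputs are words with two nesting relations. Two short paths that start at the same position may or may not end at the same position, and the automaton has to find out which is the case. Bollig proved that 2VPAs capture existential MSO (EMSO) logic [3]. His automaton guesses a coloring of overlapping neighborhoods, and many guesses succeed. He conjectured that every FO-definable set of nested words over two stacks has an unambiguous 2VPA [3, Section 7]. To our knowledge, this conjecture has remained open.

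*Communicating finite-state machines* (CFMs) raise the same issue. They capture EMSO logic without the happened-before relation [6]. Bollig, Fortin, and Gastin added this relation, first for two first-order variables [4] and then for arbitrarily many [5]. These translations guess colorings, too, and determinism is impossible even for two variables (see [4, 12]).

We give translations of FO logic into unambiguous automata that

- *prove* Bollig's conjecture, even when a letter may act on both stacks at once, and
- *strengthen* the theorem of [5], with the happened-before relation and unbounded channels.

Our starting point is an idea from [4]. To verify that a fixed path does not lead into a given interval, a machine guesses a coloring with boundedly many colors, carries colors along the path, and compares them. A greedy argument shows that a suitable coloring exists, but the machine accepts any suitable one. We construct colorings that leave the machine no choice. The obstacle is that an even cycle has two proper 2-colorings and no evident place to start. Our main observation is that a coloring that separates positions at distance $r$ already cuts all cycles that matter at distance $r+1$.

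Two further ingredients come from earlier work. The geometric property of two stacks that we use (Lemma 18) also underlies the correctness proof in [3]. For CFMs, the reduction of FO logic to monotone maps and the use of colors to detect their fixed points are due to [5] (see also [11]). There, our contribution is to make every guess unique.

**Outline.** Section 2 introduces the models and states the results. Section 3 reduces them to two coloring problems, which Section 4 solves. Section 5 concludes. Routine constructions and lower bounds are in the appendix.

## 2 Preliminaries

### 2.1 Two-Stack Automata and Communicating Machines

In a *two-stack alphabet* $\Sigma$, every letter is, for each $s\in\{1,2\}$, an $s$-call, an $s$-return, or neither. We identify a nonempty word $a_1\dots a_n$ with the *nested word* $(\{1,\dots,n\},\to,\mu_1,\mu_2,\lambda)$. Here $\to$ is the successor relation and $\lambda(i)=a_i$. We have $(i,j)\in\mu_s$ if $i<j$, the letter $a_i$ is an $s$-call, $a_j$ is an $s$-return, and the $s$-calls and $s$-returns strictly between them are well bracketed. Calls and returns may be unmatched.

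**Definition 1.** A *2VPA* has finitely many states, some initial and some final, and finitely many stack symbols, including a special symbol $\square$. Its transitions have the form $(q,a,A_1,A_2,q')$.

- If $a$ is an $s$-call, then $A_s\ne\square$ is pushed onto stack $s$.
- If $a$ is an $s$-return, then $A_s$ is popped, where $A_s=\square$ means that the stack is empty and stays so.
- Otherwise, $A_s=\square$ and stack $s$ is not accessed.

A *run* is a sequence of transitions that can be executed from an initial state with empty stacks. It is *accepting* if it ends in a final state.

The model of [3] is the case where no letter acts on both stacks.

Now fix a finite set $P$ of processes. A *message sequence chart* (MSC) consists of a finite word for each process, not all empty, and a message relation $\lhd$ between positions (*events*) of distinct processes. Each event belongs to at most one message, and the messages from $p$ to $q$ are received in the order in which they are sent. The union of $\lhd$ and the process successor $\to$ is acyclic. Its reflexive transitive closure is the *happened-before* relation $\le$.

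**Definition 2.** A *CFM* has a finite set of messages, a set of accepting tuples of states, and one finite transition system with an initial state per process. A transition reads a letter and may send a message to, or receive a message from, a specified process. A *run* assigns to each event a transition with the right letter and the right kind of action. The transitions on each process must form a path from its initial state, and the two ends of each $\lhd$-edge must use the same message. The run is *accepting* if the tuple of last states is accepting.

An automaton of either kind is *unambiguous* if it has at most one accepting run on each input.

### 2.2 First-Order and Existential MSO Logic

We write $\mathrm{FO}[\to,\mu_1,\mu_2]$ and $\mathrm{FO}[\to,\lhd,\le]$ for first-order logic with the listed relations, equality, and unary predicates for letters and processes. An EMSO sentence has the form $\exists X_1\dots\exists X_n.\varphi$, where $\varphi$ is first-order and may use atoms $x\in X_i$. A tuple of sets satisfying $\varphi$ is a *witness*.

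**Example 3.** The formula $\exists y\,\exists x'\,\exists y'.\,(x\to y\wedge\mu_1(x,x')\wedge\mu_2(y,y')\wedge y'\to x')$ says that two paths from $x$ have the same endpoint. An automaton can send finite information along both paths, but it cannot compare positions directly.

The following is known.

**Theorem 4** ([3]). *If no letter acts on both stacks, 2VPAs and $\mathrm{EMSO}[\to,\mu_1,\mu_2]$ define the same languages.*

**Theorem 5** ([5]). *CFMs and $\mathrm{EMSO}[\to,\lhd,\le]$ define the same languages.*

Our proofs use neither theorem. The main results are these.

**Theorem 6.** *For every sentence of $\mathrm{FO}[\to,\mu_1,\mu_2]$, one can construct an equivalent unambiguous 2VPA.*

**Theorem 7.** *For every sentence of $\mathrm{FO}[\to,\lhd,\le]$, one can construct an equivalent unambiguous CFM.*

They yield counting versions of Theorems 4 and 5.

**Corollary 8.** *In both settings, a function from inputs to $\mathbb N$ counts the accepting runs of some automaton iff it counts the witnesses of some EMSO sentence. In particular, unambiguous automata define the same languages as EMSO sentences with at most one witness per input.*

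*Proof.* Given $\exists X_1\dots\exists X_n.\varphi$, apply Theorem 6 or 7 to $\varphi$ over the alphabet $\Sigma\times\{0,1\}^n$. Let each state remember the bits just read, and then erase the bits from the input. Accepting runs now correspond bijectively to witnesses.

Conversely, use one set variable per transition. A first-order formula states that these sets partition the positions and describe an accepting run. ∎

In Theorem 6, one can neither demand determinism nor allow set quantifiers (see Appendix B).

**Proposition 9.** *(i) Some FO-definable set of nested words has no deterministic 2VPA. (ii) Some 2VPA has no equivalent unambiguous 2VPA.*

## 3 From First-Order Logic to Unambiguous Automata

We first set up a way of composing unambiguous computations that works for both models.

**Forced labelings.** We view an input as a labeled graph with a finite set $\Delta$ of *directions*, closed under inverse, each of which is a partial injection. We also distinguish a tuple of *border* elements.

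- For nested words, the directions are $\to,\mu_1,\mu_2$ and their inverses. The border consists of the first and the last position.
- For MSCs, we add to each process $p$ a first and a last dummy event, $\bot_p$ and $\top_p$, with letters of their own. These form the border. The directions are $\to$, the restrictions of $\lhd$ to single channels, and their inverses.

For $w\in\Delta^*$, let $e\cdot w$ be the endpoint of the walk from $e$ labeled $w$, if this walk exists. The map $e\mapsto e\cdot w$ is a partial injection. All labelings below take values in fixed finite sets.

**Definition 10.** The *view* of an element $e$ under a labeling $\gamma$ consists of its letter and process, the value $\gamma(e)$, and the values $\gamma(e\cdot\delta)$ for $\delta\in\Delta$, with "undefined" where appropriate. A *rule* specifies the allowed views and the allowed tuples of border labels. A labeling that obeys it is a *solution*.

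A labeling, given for every input, is *forced* if some rule has exactly one solution on every input and the labeling is a fixed pointwise image of that solution.

A set of elements is forced if its characteristic function is. A language is forced if the constant labeling that indicates membership is. An *operator* takes further labelings as arguments. It is forced if its result is forced when the arguments are treated as part of the input.

**Lemma 11.**

1. *Pointwise functions of forced labelings are forced, and forced operators compose.*
2. *The following operators on a labeling $\gamma$ are forced: reading $\gamma(e\cdot w)$ at each $e$, for a fixed $w$; scanning each process in either direction with a deterministic finite automaton; and copying the border values of $\gamma$ to all elements.*
3. *Let $F$ be a forced operator. Suppose that, on every input, exactly one labeling $\gamma$ satisfies a given condition on the pair $(\gamma(e),F(\gamma)(e))$ at all $e$. Then $\gamma$ is forced.*

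*Proof.* For 1, impose the rules side by side, letting later rules read the results of earlier ones.

For 2, a value one step away is part of the view, and we iterate. The state of a scan is determined by the label and the neighboring state. To copy the border values, require a label that is constant along $\to$ and check it at the border.

For 3, label each element with $\gamma$ and with the unique solution of the rule for $F$ on $\gamma$, and add the condition. ∎

**Lemma 12.** *Every forced language is accepted by an unambiguous automaton.*

The automaton guesses the solution and verifies it; see Appendix A. It remains to show that FO-definable languages are forced.

**Two stacks.** A coloring $\chi$ is *$r$-separating* if $\chi(e)\neq\chi(e')$ whenever $e'=e\cdot w\ne e$ for some $w$ with $|w|\le r$. The following is the main technical result. It is proved in Section 4.1.

**Theorem 13.** *For every $r$, nested words have a forced $r$-separating coloring.*

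*Proof of Theorem 6.* The *$r$-sphere* of a position is the substructure induced by the positions at distance at most $r$, with its center marked. We use the effective form of Hanf's theorem [8, 13]. It says that, on structures of bounded degree, every FO sentence is effectively equivalent to a Boolean combination of statements "at least $k$ elements have an $r$-sphere isomorphic to $\tau$", for some $r$.

Let $\chi$ be forced and $(2r+1)$-separating. Label each position $e$ with the table of the values $(\lambda(e\cdot u),\chi(e\cdot u))$ for $|u|\le r+1$. This labeling is forced. If $|u|\le r+1$ and $|v|\le r$, and both walks exist, then
$$e\cdot u=e\cdot v\iff\chi(e\cdot u)=\chi(e\cdot v).$$
So the table determines all equalities and edges in the $r$-sphere of $e$, and hence its isomorphism type. A scan counts the occurrences of each type up to the required threshold. The language is therefore forced, and Lemma 12 applies. ∎

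**Remark 14.** Theorem 6 also holds for two-variable sentences that use the linear order $<$. By induction, each subformula with one free variable defines a forced set. In $\exists y.\psi(x,y)$, the cases where $y$ equals or is adjacent to $x$ are decided by the tables above. For the other cases, we must know whether a forced set $U$ has a non-neighbor of $x$ on a given side of $x$. As in [4], we count: a scan counts the elements of $U$ on that side up to four, and we compare with the number of distinct neighbors in $U$ on that side.

**FIFO channels.** Let $C_p$ be the set of events of $p$, including the dummies, and let $\sqsubseteq$ be the process order. The *basic maps* come in pairs $(l,u)$ satisfying
$$l(y)\sqsubseteq z\iff y\sqsubseteq u(z).\tag{1}$$
There are three kinds of pairs.

- The predecessor and successor maps $(\mathrm{pred},\mathrm{succ})$ on $C_p$, where $\mathrm{pred}(\bot_p)=\bot_p$ and $\mathrm{succ}(\top_p)=\top_p$.
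- The maps $(\mathrm{next}_U,\mathrm{prev}_U)$, for a forced set $U\subseteq C_p$ that contains both dummies. They give the first element of $U$ at or after the argument and the last one at or before it.
- The maps $(\beta\circ\mathrm{next}_S,\ \beta^{-1}\circ\mathrm{prev}_R)$ for a channel $(p,q)$. Here $S$ consists of its send events and the dummies of $p$, and $R$ consists of its receive events and the dummies of $q$. The order isomorphism $\beta:S\to R$ extends $\lhd$ by the FIFO condition. We write $\mathrm{fwd}_{p,q}=\beta\circ\mathrm{next}_S$.

A *term* is a composition of basic maps. Terms are total and monotone.

**Lemma 15.** *For every term $h$, the operators $\gamma\mapsto\gamma\circ h$ and $X\mapsto h(X)$ are forced.*

*Proof.* It suffices to consider basic maps. For $\mathrm{next}_U$, a backward scan remembers the label of the nearest element of $U$. A forward scan records whether $X$ has been met since the preceding element of $U$. The map $\mathrm{prev}_U$ is symmetric. The maps $\mathrm{pred}$, $\mathrm{succ}$, $\beta$, and $\beta^{-1}$ only require reading a neighbor or a border value. ∎

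**Lemma 16.** *For every term $h$, the conditions $h(y)\sqsubseteq z$ and $z\sqsubseteq h(y)$ are Boolean combinations of conditions $y\sqsubseteq t(z)$, $t(z)\sqsubseteq y$, and $z\in U$, with $t$ a term and $U$ forced.*

*Proof.* For a basic map, (1) handles one of the two conditions. The other follows from one of the equivalences
$$z\sqsubseteq z'\iff z=\bot\ \vee\ \neg(z'\sqsubseteq\mathrm{pred}(z)),\qquad z'\sqsubseteq z\iff z=\top\ \vee\ \neg(\mathrm{succ}(z)\sqsubseteq z').\tag{2}$$
For a composition, remove the basic maps one at a time. Preimages of forced sets under terms are forced by Lemma 15. ∎

The next lemma is proved in Section 4.2.

**Lemma 17.** *For every term $h:C_p\to C_p$, the sets $\{x\mid h(x)=x\}$ and $\{x\mid h(x)\sqsubset x\}$ are forced.*

*Proof of Theorem 7.* Assign a process to each free variable, which then ranges over the non-dummy events of that process. Call a formula *simple* if it is a Boolean combination of atoms $s(x)\sqsubseteq t(y)$, atoms $x\in U$, and statements that the input belongs to a forced language. Here $s,t$ are terms and $U$ is forced. We show by induction that every FO formula is equivalent to a simple one. For sentences, Lemma 12 then finishes the proof.

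Unary atoms and equality are simple. The atom $x\to y$ becomes $y=\mathrm{succ}(x)$, and $x\lhd y$ becomes $x\in S\wedge y=\mathrm{fwd}_{p,q}(x)$. A causal path can be chosen so that it never returns to a process it has left. Hence, as in [4], for $x$ on $p$ and $y$ on $q$ we have $x\le y$ iff
$$\mathrm{fwd}_{p_{k-1},p_k}\circ\dots\circ\mathrm{fwd}_{p_1,p_2}(x)\sqsubseteq y$$
for one of the finitely many repetition-free sequences $p=p_1,\dots,p_k=q$.

Now consider $\exists y.\psi$ with $\psi$ simple, treating each process for $y$ separately. By Lemmas 16 and 17, atoms whose only variable is $y$ define forced sets. By Lemma 16, atoms that relate $y$ to another variable reduce to lower and upper bounds on $y$. Negated bounds can be removed using (2). After passing to disjunctive normal form, it remains to treat
$$\exists y.\Bigl(y\in U\wedge\bigwedge_i a_i\sqsubseteq y\wedge\bigwedge_j y\sqsubseteq b_j\Bigr),\tag{3}$$
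where $U$ is a forced set of non-dummy events and the $a_i,b_j$ are terms applied to other variables.

If there is no lower bound, (3) says that $U$ is nonempty and that each $b_j$ is at or after an element of $U$. Scans decide this. Otherwise, let
$$n=\mathrm{next}_{U\cup\{\bot,\top\}}\circ\mathrm{succ}\circ\mathrm{pred}.$$
Then $n(a)$ is the first element of $U\cup\{\top\}$ at or after $a$. Since $n$ is monotone, (3) holds iff $n(a_i)\ne\top$ and $n(a_i)\sqsubseteq b_j$ for all $i,j$. This is a simple formula. ∎

## 4 Colors of Nearby Events

This section proves Theorem 13 and Lemma 17. In both proofs, colors alternate along the orbits of a map, starting from a place that the input determines.

### 4.1 Construction of Separating Colorings

A closed walk is *simple* if it visits no position twice before returning to its start. The next lemma is the only place where the number of stacks matters. It is essentially Bollig's result on circular strings [3]. We include a short proof that also covers our more general alphabets.

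**Lemma 18.** *In a nested word over two stacks, no simple closed walk is labeled $w^k$ with $w$ nonempty and $k\ge2$.*

*Proof.* Each direction either always increases or always decreases the position, so $|w|\ge2$. The walk therefore visits at least four positions.

Draw position $i$ at the point $(i,0)$, and draw successor edges as straight segments. Draw $(i,j)\in\mu_1$ as two segments through the point $(\frac{i+j}2,\frac{j-i}2)$, and draw the edges of $\mu_2$ symmetrically below the axis. Two edges of the same stack have distinct endpoints and are nested or disjoint. So edges meet only at common endpoints, and the walk traces a simple closed polygon.

The heading at the start of a step, the turn within the step, and the heading at its end depend only on the direction of the step. Hence the signed turning angle between consecutive steps depends only on their two directions. The total turning of the polygon is therefore $k\theta$, where $\theta$ is the turning from the start of one copy of $w$ to the start of the next. The heading is the same at these two moments, so $\theta\in2\pi\mathbb Z$. A simple closed polygon has total turning $\pm2\pi$ [14]. Thus $k=1$, a contradiction. ∎

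We prove Theorem 13 by induction on $r$. A constant coloring is $0$-separating. Suppose that $\chi$ is forced and $r$-separating, and fix a word $w=\delta_0\dots\delta_r$ of length $r+1$.

If $e\cdot w$ is defined, let $e_i=e\cdot\delta_0\dots\delta_{i-1}$ and
$$\mathrm{pat}_w(e)=(\chi(e_0),\dots,\chi(e_r)).$$
Otherwise, let $\mathrm{pat}_w(e)$ be a special symbol. Call $e$ *steady* if

- $e\cdot w$ is defined,
- the entries of $\mathrm{pat}_w(e)$ are pairwise distinct, and
- $\mathrm{pat}_w(e\cdot w)=\mathrm{pat}_w(e)$.

By Lemma 11, both $\mathrm{pat}_w$ and the set of steady positions are forced. The map $e\mapsto e\cdot w$ may have long cycles, but we now show that each of them contains a position that is not steady.

**Lemma 19.** *Suppose that $e,\ e\cdot w,\ \dots,\ e\cdot w^{k-1}$ are distinct steady positions and $e\cdot w^k=e$. Then $k=1$.*

*Proof.* The closed walk from $e$ labeled $w^k$ visits the positions
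$$x_{j,i}=e\cdot w^j\delta_0\dots\delta_{i-1}\qquad(0\le j<k,\ 0\le i\le r).$$
All positions $e\cdot w^j$ have the same pattern, so the color of $x_{j,i}$ is the $i$-th entry of that pattern. The entries are distinct, so $x_{j,i}=x_{j',i'}$ implies $i=i'$. As the map given by $\delta_0\dots\delta_{i-1}$ is injective, it also implies $j=j'$. The walk is thus simple, and Lemma 18 gives $k=1$. ∎

Let $\mathrm{flip}$ be the map on $\{0,1,*\}$ that exchanges $0$ and $1$ and fixes $*$.

**Lemma 20.** *Exactly one labeling $\gamma_w$ with values in $\{0,1,*\}$ satisfies*
$$\gamma_w(e)=\begin{cases}\mathrm{flip}(\gamma_w(e\cdot w))&\text{if $e$ is steady,}\\0&\text{otherwise.}\end{cases}$$
*It is forced, and $\gamma_w(e)\ne\gamma_w(e\cdot w)$ whenever $e$ is steady and $e\cdot w\ne e$.*

*Proof.* If $e$ is steady and $e\cdot w=e$, the equation at $e$ holds exactly for the value $*$.

From any other position $e$, follow $w$ as long as the current position is steady. By injectivity, the first position to repeat would be $e$ itself, and Lemma 19 excludes this. So there is a least $n(e)\ge0$ such that $e\cdot w^{n(e)}$ is not steady. By induction on $n(e)$, the equations imply $\gamma_w(e)=n(e)\bmod2$.

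Conversely, these values satisfy all the equations, and they differ at $e$ and $e\cdot w$ in the stated case. The labeling is forced by Lemma 11(3). ∎

*Proof of Theorem 13.* For the induction step, let
$$\chi'(e)=\Bigl(\chi(e),\ \bigl(\mathrm{pat}_w(e),\gamma_w(e)\bigr)_{w\in\Delta^{r+1}}\Bigr).$$
This coloring is forced. Suppose that two distinct positions $e,e'$ at distance at most $r+1$ satisfy $\chi'(e)=\chi'(e')$. Since $\chi(e)=\chi(e')$, their distance is exactly $r+1$.

Let $w$ label a shortest walk from $e$ to $e'$. Its first $r+1$ positions are distinct and within distance $r$ of each other, so the entries of $\mathrm{pat}_w(e)$ are distinct. Moreover, $\mathrm{pat}_w(e)=\mathrm{pat}_w(e')$. Hence $e$ is steady, and Lemma 20 gives $\gamma_w(e)\neq\gamma_w(e')$. This contradicts $\chi'(e)=\chi'(e')$. ∎

### 4.2 Comparison of an Event with Its Image

*Proof of Lemma 17.* Since $h$ is monotone, every orbit $x,h(x),h^2(x),\dots$ is monotone and reaches a fixed point, which we call its *limit*. If $h(x)\sqsubset x$, the limit is the nearest fixed point below $x$. Indeed, a fixed point $z\sqsubseteq x$ satisfies $z\sqsubseteq h^n(x)$ for all $n$. Symmetrically, if $x\sqsubset h(x)$, the limit is the nearest fixed point above $x$.

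We first force the set of fixed points. Consider labelings $\gamma:C_p\to\{0,1,*\}$ such that, with $X=\gamma^{-1}(*)$,

1. $h(X)=X$, and
2. for $x\notin X$, we have $\gamma(x)=1$ if $\gamma(h(x))=0$, and $\gamma(x)=0$ otherwise.

By Condition 1, $h$ is a monotone permutation of the finite chain $X$, so it fixes every element of $X$. By Condition 2, no fixed point lies outside $X$. Thus $X$ is the set of fixed points. Condition 2 then determines the remaining values, by induction on the number of steps to the limit, and these values satisfy both conditions. By Lemmas 15 and 11(3), $\gamma$ is forced, and hence so is $X$.

Next, a scan colors the fixed points alternately with $0$ and $1$. Exactly one extension $\kappa$ of this coloring satisfies $\kappa(x)=\kappa(h(x))$ for all $x$, namely the one that gives each element the color of its limit. So $\kappa$ is forced.

Consecutive fixed points have different colors. Therefore, $x\notin X$ satisfies $h(x)\sqsubset x$ iff there is a fixed point below $x$ and the nearest one has color $\kappa(x)$. One more scan decides this. ∎

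## 5 Conclusion

First-order properties of nested words over two stacks, and of MSCs with the happened-before relation, have unambiguous automata. Consequently, the translations from EMSO logic can be chosen to preserve the number of witnesses. The proof of Theorem 13 applies to every class of graphs whose directions are partial injections and that satisfies the conclusion of Lemma 18. Pictures are one example.

We do not know whether Theorem 6 extends to the linear order with arbitrarily many variables, or to three stacks. For three stacks, Lemma 18 fails. With
$$\mu_1=\{(1,4),(2,3)\},\qquad\mu_2=\{(3,6),(4,5)\},\qquad\mu_3=\{(1,6),(2,5)\},$$
the walk from position $1$ labeled $(\mu_1\mu_2\mu_3^{-1})^2$ is simple and closed. An extension would need another way of choosing a starting point on such cycles.

## A Proof of Lemma 12

Take the rule that forces the language, and require at the border that its result be "true". The new rule has one solution on members of the language and none on other inputs. It suffices to build an automaton that accepts iff a solution exists and whose accepting run is determined by the solution.

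**Two stacks.** At each position, the automaton guesses an allowed view that fits the letter. Its state stores this view, the label of the first position, and one bit per stack. The bit says whether that stack holds a call whose view announced a matching return. The automaton checks that consecutive views agree and that the first view has no predecessor.

At an $s$-call, it pushes the current label, the announced label of the matching return (or "undefined"), and the old bit for stack $s$. It sets the bit if a return was announced and leaves it unchanged otherwise.

At an $s$-return, it checks the two popped labels against the current view and restores the bit. A symbol that announced no return cannot be popped. If the stack is empty, the view must have no matching call.

The automaton accepts if the last view has no successor, both bits are zero, and the border condition holds. Its accepting runs are in bijection with the solutions.

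**FIFO channels.** At each non-dummy event, the process guesses an allowed view that fits the letter and the action, and checks it against its preceding view. A message carries the labels of its two endpoints, which the receiver checks. The state stores the first and the current view of the process, and the initial state is never re-entered.

At the end, the state of a process with events determines the labels and views of its two dummies. A tuple of states is accepting if the dummies of the remaining processes can be labeled so that all dummy views and the border tuple are allowed. Every solution gives an accepting run. Conversely, every accepting run extends to a solution and is determined by it. ∎

## B Lower Bounds

We prove Proposition 9. The letters $a,a_0,a_1$ are 1-calls, $\bar a$ is a 1-return, $b$ is a 2-call, $\bar b$ is a 2-return, and $\#$ acts on neither stack. Both arguments are of a standard kind; compare [15] and [2], respectively.

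**(i)** Consider the sentence stating that there are positions $x\to y$ such that the $\mu_1$-partner of $x$ is followed by $\bar b$, and the $\mu_2$-partner of $y$ is the last position. For $1\le i,j\le m$, the word $(ab)^m\bar a^{\,i}\bar b^{\,j}$ satisfies it iff $i=j$.

A deterministic 2VPA with fewer than $m$ states reaches the same state after $(ab)^m\bar a^{\,i}$ and after $(ab)^m\bar a^{\,i'}$, for some $i\ne i'$. Its second stack is also the same in both cases. So it accepts the continuation $\bar b^{\,i}$ after both prefixes or after neither, and it does not recognize the language.

**(ii)** For $u\in\{0,1\}^m$, let
$$B_u=(\bar ab)^m\,\bar ba_{u_1}\dots\bar ba_{u_m}.$$
For $A\subseteq\{0,1\}^m$, let $B_A$ be the concatenation of the blocks $B_u$ with $u\in A$, in a fixed order.

A 2VPA can guess $m$ bits while reading $a_0^m$ and store them on its first stack. In each block, it moves them to the second stack and back, and it can compare them with $u$ on the way back. Let it accept if they agree with some block before $\#$ and with some block after $\#$. Then it accepts $a_0^mB_A\#B_{A'}$ iff $A\cap A'\ne\emptyset$.

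Suppose that an equivalent unambiguous 2VPA has $q$ states and $g$ stack symbols. After $a_0^mB_A$, it is in one of at most $qg^m$ configurations. Counting accepting runs through each configuration shows that the 0/1 matrix $N$, with $N(A,A')=1$ iff $A\cap A'\neq\emptyset$, has rank at most $qg^m$.

Let $J$ be the all-ones matrix. Then $J-N$ is the $2^m$-th Kronecker power of $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and is therefore invertible. So $N$ has rank at least $2^{2^m}-1$, which is a contradiction for large $m$. ∎
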